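# A positive rule for three-row Schur times Schubert in every flag variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a positive counting rule for the product of an arbitrary Schubert polynomial and a Schur polynomial whose shape has at most three rows or at most three columns. There is no restriction on descents, on the number of variables, or on the number of steps of the flag variety. The rule encodes a Bruhat interval by a planar graph of points and lines and simplifies this graph by five local moves.

## 1. Introduction

Fix $1\le k<n$. For $u\in S_n$ and a partition $\lambda$, write

$$\mathfrak S_u(z)\,s_\lambda(z_1,\dots,z_k)=\sum_w c^w_{u,\lambda}\,\mathfrak S_w(z).\tag{1}$$

We consider $w\in S_n$, which loses nothing because $n$ may be enlarged. These coefficients describe multiplication by a Grassmannian Schubert class in any flag variety of type A.

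### Previous results

Chen and Kalashnikov [CK] give a tableau rule for products of this kind in two-step flag varieties, and ask for extensions to other flag varieties. The best known rules for (1) restrict either $u$ or $\lambda$.

*Restricted $u$.* All products are known in two-step flag varieties [Co, BKPT] and in three-step flag varieties [KZ1]. Kogan [Ko] treated permutations $u$ with no descent after $k$. His case was extended to separated descents by Huang [Hu], and to almost separated descents by Knutson and Zinn-Justin [KZ3]. For (1), the last rule requires that $u$ have at most one descent on one of the two sides of $k$. It covers flag varieties with at most four steps, but not all five-step flag varieties.

*Arbitrary $u$.* Sottile [So] treated hook shapes. Mészáros, Panova and Postnikov [MPP] treated a hook plus one box, and rectangles of full width or height. In November 2026, Yu [Yu] solved the case of two rows.

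For general Schubert structure constants, Hodges and Yin [HY] proved membership in $\#\mathrm P$ under unproved hardness hypotheses.

### New results

For $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $n-k\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, put

$$\lambda^\vee=(n-k-\lambda_3,\ n-k-\lambda_2,\ n-k-\lambda_1).$$

If $\lambda_1>n-k$, then $c^w_{u,\lambda}=0$. Section 2 constructs a rooted tree $\mathcal T(u,w,k)$, possibly empty. Its vertices are weighted planar graphs, and certain leaves carry a partition called their *shape*.

**Theorem 1.** *For all $u,w\in S_n$, all $k$, and all $\lambda$ as above,*

$$c^w_{u,\lambda}=\#\{\text{leaves of }\mathcal T(u,w,k)\text{ of shape }\lambda^\vee\}.$$

*The tree has depth at most $n^2+6n$, and each vertex has at most two children. The root, and the children of any vertex, are computable in time polynomial in $n$.*

**Corollary 2.**

1. *The coefficients $c^w_{u,\lambda}$, for $\lambda$ with at most three rows or at most three columns, have a positive rule and are unconditionally in $\#\mathrm P$.*
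2. *For the same shapes there is a positive rule for quantum multiplication by the Grassmannian class $\sigma_\lambda$ in every partial flag variety of type A.*

For these shapes, Theorem 1 removes the two-step hypothesis of [CK] and the descent hypotheses of [Ko, Hu, KZ1, KZ3]. It strictly extends the range of [Yu]. We do not solve the problem for arbitrary $\lambda$, so the descent-restricted rules are not superseded for larger shapes.

The polynomial we expand is, up to complementing shapes, the skew Schubert function of Bergeron and Sottile [BS] in three variables. Yu showed that in two variables it is governed by the parallel classes of a positroid. In three variables we also need lines, and auxiliary points where lines meet. Our initial graph is built from the parametrization of Marsh and Rietsch [MR], read through Postnikov's Le-diagrams [Po]; compare [Ka]. The square move and the use of Euler's formula are in the spirit of Kuperberg's webs [Ku].

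## 2. The rule

### 2.1 Diagrams

A *diagram* $G$ consists of:

- a finite simple bipartite graph, whose two types of nodes are called *points* and *lines*;
- a *weight* $m(v)\in\mathbb Z_{\ge0}$ for each node $v$;
- a *charge* $d\in\mathbb Z_{\ge0}$.

A node is *marked* if its weight is positive. Let $G^+$ be the graph obtained by adding a vertex $\infty$ joined to all marked nodes. We call $G$ *admissible* if $G^+$ is planar.

To *merge* two nodes of the same type, identify them, add their weights, and replace double edges by single edges.

A diagram is *terminal* if all its nodes are marked and its graph is empty, a single node, or a single edge. Its *shape* is $(d,d,d)$ plus the following vector.

| Graph | Vector |
|---|---|
| empty | $(0,0,0)$ |
| a point of weight $b$ | $(b-1,b-1,0)$ |
| a line of weight $a\ge2$ | $(a-2,0,0)$ |
| a line of weight $a$ joined to a point of weight $b$ | $(a+b-2,b-1,0)$ |

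A single line of weight $1$ has no shape. Non-terminal diagrams have no shape.

### 2.2 Moves

A move replaces a diagram by at most two children.

**(D)** Choose an unmarked node of degree at most $2$. If its degree is $2$, delete it to obtain one child. Otherwise there is no child.

**(S)** Choose a $4$-cycle $p,\ell,q,\ell'$ such that the points $p,q$ have no further common neighbour, and neither do the lines $\ell,\ell'$. One child merges $p,q$. The other merges $\ell,\ell'$.

The other three moves are *pair moves*. Choose two distinct, non-adjacent marked nodes with at most one common neighbour. If they have the same type, let $c$ be their common neighbour; if there is none, first create an unmarked node $c$ adjacent to just these two. In the table, "raise" and "lower" mean by $1$.

| Move | Pair | First child | Second child |
|---|---|---|---|
| **(PL)** | point $p$, line $\ell$ | lower $m(p),m(\ell)$; raise $d$ | lower $m(\ell)$; add the edge $p\ell$ |
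| **(PP)** | points $p,q$ | lower $m(p),m(q)$; raise $m(c)$ and $d$ | lower $m(q)$; raise $m(c)$; merge $p,q$ |
| **(LL)** | lines $\ell,\ell'$ | lower $m(\ell),m(\ell')$; raise $m(c)$ | lower $m(\ell')$; merge $\ell,\ell'$ |

A move is *legal* if all its children are admissible.

### 2.3 The initial diagram

The following procedure either *fails* or returns a diagram $G(u,w,k)$.

**Step 1.** While $w$ has a descent $i\ne k$, take the least one. Fail if $u(i)<u(i+1)$. Otherwise replace $(u,w)$ by $(us_i,ws_i)$.

**Step 2.** Now $w$ is Grassmannian, of shape $\mu=(w(k)-k,\dots,w(1)-1)$. Give the box in row $a$ and column $b$ of $\mu$ the letter $k-a+b$. Read the rows from top to bottom, each from left to right, obtaining $i_1,\dots,i_r$. Then $w=s_{i_r}\cdots s_{i_1}$ is a reduced expression.

Start with $y=u$ and process $i=i_1,\dots,i_r$ in order. If $y(i)>y(i+1)$, call the box a *swap* and replace $y$ by $ys_i$. Otherwise call it a *bridge*. Fail if the final $y$ is not the identity.

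**Step 3.** Use $n$ *slots*, each either empty or attached to a point. At all times, the weight of a point is the number of slots attached to it, lines have weight $0$, and the charge is the number of empty slots.

Initially, slots $1,\dots,k$ are attached to $k$ distinct isolated points, and the other slots are empty. Process the boxes in the same order as before.

At a swap with letter $i$, exchange the contents of slots $i$ and $i+1$.

At a bridge with letter $i$, slot $i$ is attached to some point $p$ (Lemma 6). There are three cases.

- If slot $i+1$ is empty, attach it to $p$.
- If slot $i+1$ is attached to $p$, fail.
- If slot $i+1$ is attached to $q\ne p$, let $\ell$ be the common neighbour of $p$ and $q$, creating it if there is none. Create a point $q'$ adjacent only to $\ell$, and move slot $i+1$ from $q$ to $q'$. Then apply (D) as long as possible. Fail if one of these moves has no child.

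### 2.4 The tree

If the procedure fails, $\mathcal T(u,w,k)$ is empty. Otherwise its root is $G(u,w,k)$, and we apply one legal move at each non-terminal vertex. Proposition 5 shows that a legal move always exists.

The theorem holds for any choices of moves. For definiteness, number the nodes as they are created, let a merged node keep the smaller number, and always take the lexicographically first legal move of the required kind.

## 3. The moves preserve a symmetric polynomial

Let $x_1,x_2,x_3$ be indeterminates and put $e=x_1x_2x_3$. A *colouring* of a diagram assigns one of $x_1,x_2,x_3$ to each node. In formulas we write a node for its colour. If $v$ has colour $x_i$, put

$$\delta_v=\prod_{j\ne i}(x_i-x_j),\qquad \bar v=e/x_i .$$

The *value* of $G$ is

$$\langle G\rangle=e^d\sum_{\text{colourings}}\frac{\displaystyle\prod_{\text{edges }p\ell}(\ell-p)\ \prod_{\text{lines }\ell}\ell^{\,m(\ell)}\ \prod_{\text{points }p}\bar p^{\,m(p)}}{\displaystyle\prod_v\delta_v}.\tag{2}$$

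**Lemma 3.** *For any move, $\langle G\rangle$ is the sum of the values of the children. A terminal diagram of shape $\nu$ has value $s_\nu(x_1,x_2,x_3)$. A terminal diagram without a shape has value $0$.*

*Proof.* We use the standard identity

$$\sum_{v\in\{x_1,x_2,x_3\}}v^j/\delta_v=h_{j-2}(x_1,x_2,x_3)\qquad(j\ge0).\tag{3}$$

The edges at an unmarked node of degree at most $1$ contribute a polynomial of degree at most $1$ in its colour. Summing over that colour gives $0$. For a node of degree $2$ they contribute a monic quadratic, and the sum gives $1$. This proves the claim for (D). It also shows that creating $c$ before a pair move does not change the value.

For nodes $a,b$, let $\Delta(a,b)=\delta_a$ if their colours agree, and $0$ otherwise. Inserting $\Delta(a,b)$ in the numerator of (2) identifies $a$ with $b$. The remaining moves therefore follow from four identities, which we claim hold for every colouring:

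$$
\begin{aligned}
\text{(PL)}\quad&\ell\bar p=e+(\ell-p)\bar p,\\
\text{(PP)}\quad&\bar p\bar q(\ell-p)(\ell-q)=e\ell(\ell-p)(\ell-q)+\Delta(p,q)\,\bar p\,\ell(\ell-p),\\
\text{(LL)}\quad&\ell\ell'(\ell-p)(\ell'-p)=\bar p(\ell-p)(\ell'-p)+\Delta(\ell,\ell')\,\ell(\ell-p),\\
\text{(S)}\quad&(\ell-p)(\ell-q)(\ell'-p)(\ell'-q)\\
&\qquad=\Delta(p,q)(\ell-p)(\ell'-p)+\Delta(\ell,\ell')(\ell-p)(\ell-q).
\end{aligned}
$$

The conditions on common neighbours ensure that a merge creates no double edges other than those accounted for in these identities.

The first identity is immediate. In the other three, every term vanishes if a point and a line have the same colour. Assume that this does not happen.

For (PP), if $p\ne q$ then $\bar p\bar q=e\ell$. If $p=q$, we may take $\ell=x_1$ and $p=x_3$. After cancelling common factors, the identity becomes $x_2=x_3+(x_2-x_3)$.

For (LL), if $\ell\ne\ell'$ then $\ell\ell'=\bar p$. If $\ell=\ell'=x_1$ and $p=x_3$, the identity becomes $x_1=x_2+(x_1-x_2)$.

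For (S), there are only three colours, so $p=q$ or $\ell=\ell'$. If only the first equality holds, use $\delta_p=(\ell-p)(\ell'-p)$. If only the second holds, use $\delta_\ell=(\ell-p)(\ell-q)$. If both hold, use $\delta_p+\delta_\ell=(\ell-p)^2$.

Finally, consider terminal diagrams of charge $0$. The empty diagram has value $1$, and a line of weight $a$ has value $h_{a-2}$ by (3). An edge with line weight $a$ and point weight $b$ has value

$$\sum_{\sigma\in S_3}\sigma\left(\frac{x_1^{a+b}x_2^{b}}{(x_1-x_2)(x_1-x_3)(x_2-x_3)}\right)=s_{(a+b-2,\,b-1,\,0)}.$$

By (3), attaching a pendant line of weight $1$ to a point does not change the value. So a single point is the case $a=1$. The factor $e^d$ adds $(d,d,d)$ to the shape. ∎

## 4. A legal move always exists

We use the following consequence of Euler's formula.

**(E)** *A simple planar bipartite graph with $N\ge4$ nodes and no $4$-cycle satisfies $\sum_v(3-\deg v)\ge6$.*

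This is equivalent to having at most $\frac32(N-2)$ edges. For a graph with a cycle, that is the usual bound for girth at least $6$. A forest has at most $N-1\le\frac32(N-2)$ edges.

Call a simple bipartite graph drawn in the plane *taut* if it has no $4$-cycle and every node strictly inside some cycle has degree at least $3$.

**Lemma 4.** *A nonempty taut graph has a node of degree at most $1$, or two adjacent nodes of degree $2$. Deleting a node of degree at most $2$ from a taut graph leaves a taut graph.*

*Proof.* Suppose all degrees are at least $2$, and take an end block $B$ of a component. Then $B$ is $2$-connected, and at most one of its nodes has a neighbour outside $B$. Let $B$ have $N$ nodes, $E$ edges and outer cycle $C$. Counting sides of faces gives $2E\ge6(E-N+1)+|C|$, that is,

$$\sum_{v\in B}(3-\deg_Bv)\ge3+|C|/2 .$$

Only nodes of degree $2$ in $B$ contribute positively, and each contributes $1$. Hence at least $2+|C|/2$ nodes of $B$ have degree $2$ in the whole graph. By tautness they lie on $C$, so two of them are adjacent.

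For the second claim, let $\deg v\le2$. If a neighbour of $v$ were strictly inside a cycle avoiding $v$, then $v$ would be too. So deleting $v$ does not lower the degree of any node inside a remaining cycle. ∎

**Proposition 5.** *Every admissible non-terminal diagram has a legal move.*

*Proof.* Move (D) is always legal, so assume that every unmarked node has degree at least $3$. Draw $G^+$ on the sphere. The *inside* of a cycle of $G$ is the side not containing $\infty$. Nodes strictly inside a cycle are unmarked, and so have degree at least $3$.

**Case 1: $G$ has a $4$-cycle.** Call a $4$-cycle *full* if some node is strictly inside it. It suffices to find a non-full $4$-cycle satisfying the hypothesis of (S). Either diagonal can then be drawn inside it and contracted, so the move is legal.

We first note:

$(*)$ Suppose $a,b$ have three common neighbours, numbered so that $c_2$ is inside the cycle $ac_1bc_3$. Then $ac_1bc_2$ or $ac_2bc_3$ is full.

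Indeed, $c_2$ has a third neighbour. By bipartiteness it is neither $c_1$ nor $c_3$, so it lies inside one of those two cycles.

If no $4$-cycle is full, $(*)$ shows that any $4$-cycle will do. Otherwise choose a full $4$-cycle $C$ with as few inside nodes as possible. Let $H$ be the subgraph induced by $C$ and its inside.

Every other $4$-cycle of $H$ passes through a node inside $C$. It therefore has fewer inside nodes, and so is not full. By $(*)$, no two nodes of $H$ have three common neighbours in $H$.

We claim that $H$ has a $4$-cycle $F\ne C$. Suppose not. If no edge joins $C$ to its inside, the inside nodes span a graph of minimum degree at least $3$, contradicting (E). If some edge does, remove one edge of $C$ from $H$. The resulting graph has

$$\sum_v(3-\deg v)\le(2+1+1+2)-1=5,$$

again contradicting (E).

Let $a,b$ be opposite nodes of $F$. They cannot both lie on $C$, since they would then have three common neighbours in $H$. So one of them is strictly inside $C$, and all their common neighbours lie in $H$. There are thus exactly two. Hence $F$ is the required cycle.

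**Case 2: $G$ has no $4$-cycle.** Then $G$ is taut in the plane obtained by removing $\infty$ from the sphere. Any two nodes have at most one common neighbour.

The marked nodes are not pairwise adjacent. If they were, there would be at most two of them, contributing at most $4$ to the sum in (E). An unmarked node would force $N\ge4$ and contradict (E). So $G$ would be terminal.

We make two observations about the drawing. In both, we allow extra edges from $\infty$ to unmarked nodes.

(i) Suppose $a,b$ are non-adjacent marked nodes, and the edges $\infty a,\infty b$ are consecutive around $\infty$. We can draw an edge $ab$ alongside them. In the resulting triangle we can also place a new node joined to $a,b,\infty$. Deleting and contracting suitable edges shows that the pair move at $\{a,b\}$ is legal, provided that any existing common neighbour of $a,b$ is joined to $\infty$ in the drawing.

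(ii) Suppose $a$ is marked and has degree at most $2$ in $G$. For each neighbour $c$ of $a$, erase any edge $\infty c$ and draw a new one alongside the path $\infty,a,c$. The new edges are next to $\infty a$ in the cyclic order at $\infty$, and on opposite sides of it if there are two.

By Lemma 4 there is a node $a$ which has degree at most $1$ or is a line of degree $2$. It is marked. Apply (ii) to it.

Suppose first that $\deg a\le1$. Orient the cyclic order at $\infty$ so that the neighbour of $a$, if any, comes just before $a$. Since the marked nodes are not pairwise adjacent, there is a marked node other than $a$ and its neighbour. So the node $b$ just after $a$ is marked and is not adjacent to $a$. The move at $\{a,b\}$ is legal by (i).

Now let $a$ be a line with neighbours $p,q$, so that $p,a,q$ are consecutive around $\infty$.

If $p$ and $q$ are both marked, apply (PP) to them, with $c=a$. The first child has no new edges or marked nodes. For the second child, contract the path $p,a,q$. Then put $a$ back as a node joined to $\infty$ and the merged point, alongside the edge between those two. Both children are admissible.

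Otherwise we may assume that $q$ is unmarked. There is a marked node other than $p$ and $a$. So the node $b$ following $p,a,q$ around $\infty$ is marked and is not adjacent to $a$. Erasing $\infty q$ makes $a$ and $b$ consecutive. By (i), the move at $\{a,b\}$ is legal, except possibly when their common neighbour is $q$.

In that case the move is (LL). Its first child has the same graph, and only $q$ becomes marked. It is admissible by the drawing before $\infty q$ was erased. Its second child leaves $q$ unmarked and merges $a,b$. It is admissible by the drawing after $\infty q$ was erased. ∎

## 5. The initial diagram is admissible

**Lemma 6.** *In Step 3, slot $i$ is nonempty whenever a box with letter $i$ is reached. At every swap, one of the two slots is empty or is the only slot attached to an isolated point.*

*Proof.* Regard $\mu$ as a wiring diagram. A box with letter $i$ receives slot $i$ from the left and slot $i+1$ from above. It sends slot $i+1$ to the right and slot $i$ downwards. The initial slots $1,\dots,k$ enter through the left border.

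If the left input of a box is nonempty, so is its right output. This gives the first claim.

Put a token in each slot. Exchange tokens at swaps and leave them in their slots at bridges. Thus tokens cross at swaps. At bridges they turn, one from the left side to the bottom and the other from the top to the right side.

The permutation $y$ of Step 2 sends the current position of a token to its final position. So two tokens that have just met in a box are in their final relative order, and never swap with each other afterwards.

We deduce the Le-property: *no swap has both a bridge to its left and a bridge above it.* Suppose $(a,b)$ is the first swap violating this. Let $(a,b')$ and $(a',b)$ be the nearest such bridges. For $a'<a''<a$, the box $(a'',b)$ is an earlier swap with a bridge above it, so $(a'',b')$ is a swap. Likewise $(a',b'')$ is a swap for $b'<b''<b$. Tracing the two tokens backwards from $(a,b)$ shows that they met at $(a',b')$, a contradiction.

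Hence at every swap, one of the two tokens has come straight from the border without meeting a bridge. The content travelling with it is still in its initial state. ∎

**Lemma 7.** *After each box of Step 3, unless the procedure has failed:*

1. *the graph has no $4$-cycle, and its unmarked nodes have degree at least $3$;*
2. *it can be drawn in a disc, with the slots in order on the boundary and an arc from each nonempty slot to its point, without crossings.*

*In particular the diagram is admissible. All graphs occurring during Step 3, including those before or between deletions, are taut.*

*Proof.* We use induction on the boxes. By Lemma 6, a swap only moves an empty slot, or an isolated point with one slot, past its neighbour. This preserves the drawing. Attaching an empty slot $i+1$ to the point of slot $i$ also preserves it.

Consider a bridge with $p\ne q$. If $\ell$ is new, draw the path $p,\ell,q$ close to the two slot arcs and the boundary segment between them. No $4$-cycle appears, because $p$ and $q$ had no common neighbour.

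If $\ell$ already exists, the path $p,\ell,q$, the two slot arcs and the boundary segment enclose a region. All nodes inside this region are unmarked. If there were any, they would span, together with $p,\ell,q$, a graph with $\sum_v(3-\deg v)\le2+1+2$. This contradicts (E), so the region is empty.

In either case we can draw $q'$, its edge to $\ell$ and its arc to slot $i+1$, before erasing the old arc of $q$. In particular $q$ is not strictly inside a cycle. Since $\ell$ has degree at least $3$, the new graph is taut. By Lemma 4 it remains taut during the deletions. When these stop, both assertions hold. ∎

## 6. The value of the initial diagram

We work over $\mathbb C$. For a diagram $G$, let $P_G$ be a product of projective planes, one for each node. The factor of a point parametrizes $1$-dimensional subspaces of $\mathbb C^3$, and the factor of a line parametrizes $2$-dimensional subspaces. Let $X_G\subseteq P_G$ be the subscheme defined by the incidence $p\subset\ell$ for every edge $p\ell$.

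**Lemma 8.** *Let $G$ be taut, with $N$ nodes and $E$ edges. Then $X_G$ is irreducible and generically reduced, of dimension $2N-E$. In a general configuration in $X_G$, distinct nodes give distinct subspaces, and a point lies on a line only if the two nodes are adjacent.*

*Proof.* We use induction on $N$ and Lemma 4. The empty graph is trivial.

Suppose $G$ has a node of degree at most $1$, and let $G'$ be obtained by deleting it. Then $X_G$ is a $\mathbb P^2$-bundle or a $\mathbb P^1$-bundle over $X_{G'}$. The new element is general subject to at most one incidence, and the old elements are generically distinct. So no further coincidence or incidence is forced.

Otherwise $G$ has a path $\ell',p,\ell,q$ in which $p$ and $\ell$ have degree $2$. Let $G'$ be obtained by deleting $p$ and $\ell$. The nodes $q$ and $\ell'$ are not adjacent, since there is no $4$-cycle. By induction, the open set $U\subseteq X_{G'}$ where $q\not\subset\ell'$ is dense.

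Over $U$, the point $p$ is arbitrary on $\ell'$ and determines $\ell=p+q$. So $X_G$ is a $\mathbb P^1$-bundle over $U$.

Over the complement of $U$, each fibre is $\{p=q\}\cup\{\ell=\ell'\}$, of dimension $1$. The preimage of this complement therefore has dimension at most $\dim X_{G'}=2N-E-1$. But $X_G$ is locally defined by $E$ equations, so every component has dimension at least $2N-E$. Hence the preimage of $U$ is dense.

Finally, $p$ is a general point of $\ell'$, and $\ell$ is a general line through $q$. Again no further coincidence or incidence is forced. ∎

**Proposition 9.** *Summing over partitions $\lambda$ with at most three rows and $\lambda_1\le n-k$,*

$$\sum_\lambda c^w_{u,\lambda}\,s_{\lambda^\vee}(x_1,x_2,x_3)=\langle G(u,w,k)\rangle .$$

*If the procedure fails, the left side is $0$.*

*Proof.* **Reduction to a Richardson variety.** For $i\ne k$, the divided difference $\partial_i$ commutes with multiplication by $s_\lambda(z_1,\dots,z_k)$. Apply it to (1), with $i$ a descent of $w$. This gives $c^w_{u,\lambda}=c^{ws_i}_{us_i,\lambda}$ if $i$ is a descent of $u$, and $c^w_{u,\lambda}=0$ otherwise. So Step 1 is justified, and we may assume that $w$ is Grassmannian.

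Step 2 is the greedy search for the rightmost reduced subword for $u$. It fails exactly when $u\not\le w$ in Bruhat order, and then all the coefficients vanish.

Assume $u\le w$. Let $B,B_-\subset GL_n$ be the upper and lower triangular subgroups, and put

$$R=\overline{BwB/B}\cap\overline{B_-uB/B}.$$

With $z_j=-c_1(F_j/F_{j-1})$ for the tautological flag $F_\bullet$, we have

$$c^w_{u,\lambda}=\int_R s_\lambda(z_1,\dots,z_k).\tag{4}$$

We use the following theorem of Marsh and Rietsch [MR, Lemma 3.5 and Proposition 5.2]. If box $\tau$ is a swap with letter $i$, let $g_\tau$ be the standard signed permutation matrix of $s_i$. If it is a bridge, let $g_\tau=I+t_\tau E_{i+1,i}$ with $t_\tau\in\mathbb C^*$. Then

$$(t_\tau)\longmapsto g_r\cdots g_1B$$

is an isomorphism onto a dense open subset of $R$.

**An equality of cycles.** Let $\mathbb M$ be the space of $n\times3$ matrices $M$, with rows $M_1,\dots,M_n\in\mathbb C^3$. For a morphism $\phi$ from an irreducible variety to $\mathbb M$, define its *image cycle* as follows. It is the closure of the image, with multiplicity $\deg\phi$, if $\phi$ is generically finite onto its image. Otherwise it is zero. Image cycles are unchanged by birational modification of the source. They are compatible with composition, because degrees multiply.

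Let $Z_\tau$ be the image cycle of

$$(A,t)\longmapsto g_\tau\cdots g_1\begin{pmatrix}A\\0\end{pmatrix},$$

where $A$ is an arbitrary $k\times3$ matrix and $t$ lists the bridge parameters among the first $\tau$ boxes. By the Marsh–Rietsch theorem, $Z_r$ is the image cycle of the projection to $\mathbb M$ from

$$\mathcal E=\{(F_\bullet,M)\in R\times\mathbb M:\ \text{the columns of }M\text{ lie in }F_k\}.$$

For a diagram $G$ occurring in Step 3, define $Y_G\subseteq X_G\times\mathbb M$ by requiring $M_j\in p$ when slot $j$ is attached to $p$, and $M_j=0$ when slot $j$ is empty. This is a vector bundle over $X_G$. By Lemmas 7 and 8, it is irreducible and generically reduced.

*Claim.* If $G$ is the diagram after $\tau$ boxes, then $Z_\tau$ is the image cycle of $Y_G\to\mathbb M$. If the procedure has failed by then, $Z_\tau=0$.

For $\tau=0$, each of the first $k$ rows is free and generically determines its point, so the claim holds. A swap exchanges two rows and changes one sign. It preserves the claim, because $Y_G$ is invariant under rescaling a row. Once $Z_\tau=0$, all later cycles vanish for dimension reasons.

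Suppose box $\tau+1$ is a bridge with letter $i$. By induction, $Z_{\tau+1}$ is the image cycle of the map $Y_G\times\mathbb C^*\to\mathbb M$ that replaces $M_{i+1}$ by $M_{i+1}+tM_i$. We follow the three cases of Step 3.

- If slot $i+1$ is empty, the new row is a general vector of $p$ and determines $t$. So $Y_G\times\mathbb C^*$ is birational over $\mathbb M$ to the variety of the new diagram.
- If both slots are attached to $p$, the map factors through $Y_G$. It is not generically finite, so $Z_{\tau+1}=0$.
- Suppose the slots are attached to $p\ne q$, and let $G'$ be the new diagram before any deletion. By Lemma 8, the subspaces $p$ and $q$ are generically distinct. Set $\ell=p+q$, and let $q'$ be spanned by the new row. This gives a rational map $Y_G\times\mathbb C^*\dashrightarrow Y_{G'}$ over $\mathbb M$. It is birational: decomposing the new row in $\ell=q\oplus p$ recovers the old row and $t$.

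It remains to follow the deletions. By Lemma 8, an unmarked node of degree $2$ is generically determined by its two neighbours, as their span or their intersection. Forgetting it is birational. Forgetting an unmarked node of degree at most $1$ has positive-dimensional fibres, so in that case the image cycle is zero. This proves the claim.

**Equivariant classes.** Let $T=(\mathbb C^*)^3$ act on each row of $M$ with weights $x_1,x_2,x_3$. We compute the class of $Z_r$ in $H_T^*(\mathbb M)=\mathbb Z[x_1,x_2,x_3]$ in two ways. The projections from $\mathcal E$ and from $Y_G$ are both proper and equivariant.

First, $\mathcal E$ is the zero scheme in $R\times\mathbb M$ of the natural regular section of $(\mathbb C^n/F_k)\otimes\mathbb C^3$. By the dual Cauchy identity,

$$[Z_r]=\int_R\prod_{a=1}^3\prod_{j>k}(x_a-z_j)=\sum_\lambda s_{\lambda^\vee}(x)\int_R s_{\lambda'}(-z_{k+1},\dots,-z_n).$$

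In the cohomology of the flag variety, the last integrand equals $s_\lambda(z_1,\dots,z_k)$. By (4), $[Z_r]$ is the left side of the proposition. This settles the case of failure.

Second, let $G=G(u,w,k)$. Then $Y_G$ is the zero scheme in $P_G\times\mathbb M$ of an invariant section of the direct sum of:

- $\operatorname{Hom}(p,\mathbb C^3/\ell)$ for each edge $p\ell$;
- $\mathbb C^3/p$ for each slot attached to $p$;
- $\mathbb C^3$ for each empty slot.

By Lemma 8 this zero scheme has the expected codimension and is generically reduced. So its class is the Euler class of the direct sum.

Push this class forward by localization on $P_G$. The fixed points correspond to colourings: a point of colour $x_i$ is the $i$th coordinate axis, and a line of colour $x_i$ is the kernel of the $i$th coordinate. The three kinds of summand have Euler classes $\ell-p$, $\bar p$ and $e$. The tangent space to the factor of a node $v$ has Euler class $\delta_v$, for both types of node. All lines of $G$ have weight $0$, so the localization formula is exactly (2). Thus $[Z_r]=\langle G\rangle$. ∎

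## 7. Proofs of the main results

**Proof of Theorem 1.** If the procedure fails, all the coefficients vanish by Proposition 9. Otherwise the root is admissible by Lemma 7, and the tree is well defined by Proposition 5.

For a diagram with $N$ nodes, put

$$\Psi=N+6\sum_{\text{points}}m(p)+4\sum_{\text{lines}}m(\ell).$$

Moves (D) and (S) lower $\Psi$ by $1$. A pair move adds at most one node. In its two children it lowers $\Psi-N$ by $10$ and $4$ for (PL), by $8$ and $2$ for (PP), and by $2$ and $4$ for (LL). So $\Psi$ strictly decreases along every edge of the tree.

At the root, $N\le k+2k(n-k)\le n^2$ and the total weight is at most $n$. Hence the depth, and the number of nodes of every diagram in the tree, are at most $n^2+6n$. Each diagram has polynomially many candidate moves, and legality is a planarity test. This gives the claims about running time.

By Lemma 3, the value of the root is $\sum s_\nu(x_1,x_2,x_3)$, summed over the shapes $\nu$ of those leaves that have one. Comparing Schur coefficients with Proposition 9 proves the theorem. ∎

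**Proof of Corollary 2.** (1) A leaf is specified by its path from the root. This is a binary string of polynomial length, and it can be checked in polynomial time. So the three-row coefficients are in $\#\mathrm P$. Duality of flags identifies $c^w_{u,\lambda}$ for the parameter $k$ with $c^{w_0ww_0}_{w_0uw_0,\lambda'}$ for the parameter $n-k$, where $w_0$ is the longest permutation. This gives the case of three columns.

(2) We use two published reductions, both explicit. By the Peterson–Woodward comparison formula [Wo], each structure constant of a quantum product $\sigma_u*\sigma_v$ in a partial flag variety equals a structure constant of $\sigma_u*\sigma_v$ in the complete flag variety. By Leung and Li [LeLi, Theorem 1.2], when $v$ is Grassmannian, each of the latter equals a classical constant $c^{w'}_{u',v}$ with the same $v$. Part (1) now applies. ∎

## 8. An example

Take $n=6$, $k=3$, $u=214365$ and $w=456123$. The letters are $3,4,5,2,3,4,1,2,3$. The first, third and seventh boxes are swaps. Step 3 produces a hexagon with one pendant point on each of its three lines. All six points have weight $1$, and $d=0$.

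To shorten the calculation we use two consequences of (3). A pendant line of weight $1$ can be deleted. A pendant point of weight $1$ can be deleted if the weight of its line is raised by $1$. So we may start from a hexagon with all six weights equal to $1$. Apply (PP) to two of its points.

The first child has charge $1$. After deletions it consists of an isolated line of weight $2$ and an isolated point of weight $1$. Its value is $s_{111}$.

The second child has a $4$-cycle, to which we apply (S). Merging the points leads to an edge with weights $2,2$, of value $s_{21}$. Merging the lines leads to a path line–point–line with weights $3,1,2$. Move (LL) gives this path the value $s_{21}+s_3$.

The total is $s_3+2s_{21}+s_{111}$. Complementing the shapes gives

$$c^w_{u,(3,3)}=1,\qquad c^w_{u,(3,2,1)}=2,\qquad c^w_{u,(2,2,2)}=1 .$$

These values agree with Monk's rule applied to $\mathfrak S_u=z_1(z_1+z_2+z_3)(z_1+\dots+z_5)$.
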